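\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\L{{\rm L}}
\def\R{{\rm R}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title{Optimal Magnetically Induced Thermal Rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a bounded static magnetic field can rectify the
heat carried by non-interacting charged particles between two reservoirs at
arbitrary fixed temperatures $T_c<T_h$. If the forward current through a
channel of length $L$ falls no faster than $L^{-\gamma}$, the best possible
rectification factor grows with exponent $\min\{1,(1+\gamma)\eta\}$, where
$\eta=1-T_c/T_h$ is the Carnot efficiency. The upper bound holds for general
billiard shapes and field profiles. It is attained by an exactly solvable
channel with two strips of opposite field, whose rectification can diverge
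while its forward current exceeds that of the empty channel. We also find the
optimal low temperature laws and the optimal exponent for potential forces.
\end{abstract}

\maketitle

Deriving the properties of heat transport from microscopic dynamics is a
long-standing task of nonequilibrium statistical mechanics
\cite{bonetto,lepri}. Far from equilibrium, part of this task is to
understand how much the current can change when the temperatures of two baths
are exchanged. The question is also practical, since a thermal diode has to
insulate in one direction and still conduct well in the other.

Rectification was found in anharmonic chains \cite{terraneo,li} and in
billiards of interacting particles \cite{emm}. Casati, Mej\'{\i}a-Monasterio
and Prosen \cite{cmp} then showed that interactions can be dispensed with.
They placed half of a chaotic billiard chain in a magnetic field. A scaling
argument and simulations gave a ratio of the two currents
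$\Delta\propto T_c^{-1/2}$ as the lower temperature $T_c$ tends to zero. At
fixed temperatures their simulations gave $\Delta\sim1/L$ for a chain of
length $L$.

Later work on oscillator chains removed the decay with size by long range
interactions \cite{longrange} or by a ballistic spacer \cite{spacer}. For spin
currents, there is evidence of a perfect diode in long XXZ chains \cite{xxz}.
For collisionless gases, Zou et al.\ \cite{zou} solved the Corbino disk and
showed that $\Delta$ becomes arbitrarily large when a high potential barrier
of zero width approaches one of the baths. Luo et al.\ \cite{luo} obtained
strong rectification from uniform gravity. Both works observe that a high
barrier improves the rectification at the expense of the current. Such
trade-offs were mapped numerically for small quantum devices in \cite{pareto}.

These results concern particular models. They do not tell how much current
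has to be given up, or what the best device can achieve.

In this letter we answer these questions for classical collisionless gases.
Fix any two temperatures $T_c<T_h$, the maximal field and the mean density,
and put $s=T_c/T_h$, $\eta=1-s$. We show that among channels with forward
current $J_f\ge L^{-\gamma+o(1)}$, $\gamma\ge0$, the largest exponent in
$\Delta=L^{r+o(1)}$ is
\begin{equation}\label{main}
 r=\min\{1,\,(1+\gamma)\eta\}.
\end{equation}
Thus $\Delta$ can grow linearly with $L$, and it can grow essentially as
$L^\eta$ with no loss of forward current. We first construct devices that
reach (\ref{main}), and then prove that none does better.

We consider $N$ non-interacting particles in a two-dimensional billiard of
area $A$, in a static perpendicular field with $|B({\bf r})|\le\omega$. Mass,
charge and Boltzmann's constant are set to one, so that $\omega$ is the
maximal cyclotron frequency. Two parts of the boundary, of lengths $w_\L$ and
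$w_\R$, are contacts with heat baths, and the rest reflects specularly. A
particle that hits a contact is re-emitted by it at once, with velocity
distribution proportional to $v\cos\phi\,e^{-v^2/2T}d^2v$, where $\phi$ is the
angle with the normal. The path from an emission to the next hit of a contact
is a \emph{flight}. A flight that joins different contacts is a
\emph{crossing}. We assume, as usual, that almost every orbit is defined for
all times. We exclude devices without crossings, and do not count particles
that never meet a contact.

Each bath is taken to be a single reservoir, meaning that the point of
re-emission is uniformly distributed over its contact. In \cite{cmp} the
particle restarts from the point where it arrived. The two rules give the same
current if the device is invariant under translations along the contacts, as
our optimal devices are. For all other devices our statements refer to the
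reservoir rule only.

The current follows from Liouville's theorem. On the shell of energy $E=v^2/2$
we use the invariant measure given by area times the normalized angle of the
velocity. Its total mass is $A$. It induces the flux
$v\cos\phi\,dl\,d\phi/2\pi$ through a line element $dl$, so contact $j=\L,\R$
emits the flux $w_jv/\pi$. Let $a_j(E)\le A$ be the measure of the states that
lie on flights from $j$. It equals the integral of the flight time over the
emitted flux, as in the mean free path formula for billiards \cite{chernov}.
By Poincar\'e recurrence, flights map the emitted states one to one onto the
absorbed states, up to null sets, and they preserve flux. Each contact
therefore absorbs the flux that it emits. Subtracting the flights from $\L$ to
$\L$, we see that the flux $\Phi(E)$ of crossings is \emph{the same in both
directions}, whatever the field.

Write $\langle f\rangle_T=\int_0^\infty f(E)e^{-E/T}dE/T$, and put
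$u=\langle v\rangle_T=\sqrt{\pi T/2}$, $K=\langle\Phi\rangle_T$ and
$a_j=\langle a_j(E)\rangle_T$. A flight from $j$ has mean duration $\tau_j$
and is a crossing with probability $t_j$. Since successive flights from $j$
are independent, the mean time to reach the other bath is
$\theta_j=\tau_j/t_j$. These quantities are
\begin{equation}\label{times}
 \tau_j=\frac{\pi a_j}{w_ju},\qquad t_j=\frac{\pi K}{w_ju},\qquad
 \theta_j=\frac{a_j}{K}.
\end{equation}
A crossing in either direction carries the mean energy
$\varepsilon(T)=\langle E\Phi\rangle_T/K$, which increases with $T$. Round
trips are independent, so the long time current is the energy per round trip
divided by its mean duration, as in \cite{zou,luo}.

Indices $h$ and $c$ will denote values at $T_h$ and $T_c$. In forward bias
$\L$ is hot. The forward and reverse currents are
\begin{equation}\label{J}
 J_{f,r}=N\,\frac{\varepsilon_h-\varepsilon_c}{\theta_{f,r}},
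\end{equation}
with $\theta_f=\theta_\L^h+\theta_\R^c$ and
$\theta_r=\theta_\L^c+\theta_\R^h$. Hence
\begin{equation}\label{Delta}
 \Delta=\frac{J_f}{J_r}
 =\frac{a_\L^c/K_c+a_\R^h/K_h}{a_\L^h/K_h+a_\R^c/K_c}.
\end{equation}
All the asymmetry lies in the areas $a_j$, that is, in the room the gas has
while it waits to cross. We measure lengths with the thermal Larmor radius
$\rho=u_c/\omega$.

Our device is a channel $0<x<L$, periodic in $y$ with period $w$, with
contacts at both ends. The field is
\begin{equation}\label{strips}
 B(x)=\begin{cases}
 \phantom{-}\omega, & \ell<x<\ell+d,\\
 -\omega, & L-d<x<L,\\
 \phantom{-}0, & \text{otherwise},
 \end{cases}
\end{equation}
where $0<\ell\le X=L-2d$. We call the region $x<\ell$ the \emph{chamber} and
the region between the strips the \emph{spacer}.

A strip reflects all slow particles. This is the cutoff known from the
magnetron \cite{hull} and from magnetic barriers \cite{matulis}. A cold
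particle at the right bath rarely crosses, but it tries again at the cyclotron
frequency. At the left bath it has to traverse the chamber between attempts.
The two strips are opposite, so a particle that passes one also passes the
other. The spacer then fills only with crossing particles and adds no more
than a ballistic transit time.

To make this exact, let ${\cal A}(x)=\int_0^xB$. It vanishes at both contacts
and equals $P=\omega d$ in the spacer. The momentum $p=v_y+{\cal A}(x)$ is
conserved, and $v_x^2=v^2-(p-{\cal A})^2$ is concave in ${\cal A}$. An orbit
is therefore a crossing exactly when $|p|<v$ and $|p-P|<v$. This gives
$\Phi=w(2v-P)_+/2\pi$, and the crossing probability from either side is
\begin{equation}\label{t}
 t=\erfc z,\qquad z=\sqrt{E_0/T},\qquad E_0=P^2/8 .
\end{equation}

Next let $n(\alpha)$ be the Maxwellian probability that $|v_y+\alpha|<v$, for
$\alpha>0$. Writing $v-v_y=2v\sin^2\psi$, with $\psi$ uniform on $(0,\pi/2)$,
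we get
\begin{equation}\label{n}
 n(\alpha)=\frac2\pi\int_0^{\pi/2}
 \exp\Big(-\frac{\alpha^2}{8T\sin^4\psi}\Big)\,d\psi .
\end{equation}
With $\sin^2\psi$ in place of $\sin^4\psi$, this integral is the probability
that $|v_y|>\alpha/2$, namely $\erfc(\alpha/\sqrt{8T})$. Thus
$n\equiv n(P)\le t$. Moreover $\int_0^\infty n(\alpha)d\alpha$ is the mean of
$v-v_y$, which is $u$. So
$\sigma=\omega^{-1}\int_0^Pn(\alpha)d\alpha\le u/\omega$.

In the chamber and in the spacer a fraction $n$ of the states lies on
crossings, half of them from each bath. The other states of the chamber lie on
flights from $\L$, and those of the spacer are trapped. At a point of a strip
where ${\cal A}=\alpha$, the fraction of states that lie on flights is
$n(\alpha)$, so each strip contributes $w\sigma$ to $a_\L+a_\R$. By mirror
symmetry, flights from $\R$ occupy the same measure in the first strip as
flights from $\L$ do in the second. Adding up,
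\begin{equation}\label{areas}
 a_\R=w\Big(\sigma+\frac{Xn}{2}\Big),\qquad a_\L=a_\R+w\ell(1-n).
\end{equation}

We compare with the same $N$ particles in the empty channel, for which
$\theta_0=(\pi L/2)(u_h^{-1}+u_c^{-1})$ and
$J_0=\frac32N(T_h-T_c)/\theta_0$. At fixed density $J_0$ does not depend on
$L$. From (\ref{times}), (\ref{areas}) and the bounds on $n$ and $\sigma$,
\begin{align}
 \theta_f&\le\theta_0+\frac{\pi}{u_c}
   \Big(\frac{\rho}{t_c}+\frac{\rho+\ell}{t_h}\Big),\label{thf}\\
 \theta_r&\ge\frac{\pi}{u_c}\,\frac{\ell(1-t_c)}{t_c}.\label{thr}
\end{align}

For the energy, write $\erfc z=e^{-z^2}G(z)$, with
$G(z)=(2/\sqrt\pi)\int_0^\infty e^{-\xi^2-2z\xi}d\xi$. Then $G\le1$ decreases,
and the substitution $\xi\to\xi/z$ shows that $zG(z)$ increases. We have
\begin{equation}\label{eps}
 \varepsilon=T^2\partial_T\ln(TK)=\frac32T+\frac{E_0}{\sqrt\pi\,zG(z)} .
\end{equation}
The last term increases with $T$, so
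$\varepsilon_h-\varepsilon_c\ge\frac32(T_h-T_c)$. For large $z$ the expansion
$\sqrt\pi zG=1-1/(2z^2)+O(z^{-4})$ gives
$\varepsilon_h-\varepsilon_c\to2(T_h-T_c)$.

Now put $\Lambda=L/\rho$, take a number $M>1/\Lambda$, and fix $d$ and $\ell$
by
\begin{equation}\label{choice}
 t_c=\frac1{M\Lambda},\qquad \ell=\min\{X,\,MLt_h\}.
\end{equation}
Since $z_c^2\le\ln M\Lambda$, the strips have width
$d=4z_c\rho/\sqrt\pi\le4\rho\sqrt{\ln(M\Lambda)/\pi}$. They fit in the
channel, with $X/L\to1$, when $\Lambda\to\infty$ and $M$ is at most a power of
$\Lambda$. Each of the three terms in the bracket of (\ref{thf}) is at most
$ML$. Using $\pi L/2u_c\le\theta_0\le\pi L/u_c$ and $MLt_h=\rho t_h/t_c$, we
obtain
\begin{align}
 J_f&\ge\frac{J_0}{1+6M},\label{Jlow}\\
 \Delta&\ge\frac{(1-t_c)M}{1+3M}\,
   \min\Big\{\frac X\rho,\ \frac{t_h}{t_c}\Big\}.\label{Dlow}
\end{align}
The standard bound $G(z)>2/[\sqrt\pi(z+\sqrt{z^2+2})]$ \cite{as} implies
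$G(z)\ge[\pi(1+z^2)]^{-1/2}$. As $z_h^2=sz_c^2$ and
$e^{z_c^2}=M\Lambda G(z_c)$,
\begin{equation}\label{ratio}
 \frac{t_h}{t_c}\ge e^{\eta z_c^2}\ge
 \bigg[\frac{M\Lambda}{\sqrt{\pi(1+\ln M\Lambda)}}\bigg]^{\eta}.
\end{equation}

With $M=\Lambda^\gamma$, Eqs.~(\ref{Jlow})--(\ref{ratio}) reach the exponent
(\ref{main}). Two cases deserve mention. For fixed $M$, $\Delta$ diverges at
least as $(\Lambda/\sqrt{\ln\Lambda})^\eta$, while the limit of (\ref{eps})
improves (\ref{Jlow}) by a factor $4/3$. For $M<1/18$ a long diode thus
conducts \emph{better} in the forward direction than the empty channel. In the
opposite case $(1+\gamma)\eta>1$ we have $\ell=X$ and $t_c/t_h=o(1/\Lambda)$,
and (\ref{thf}), (\ref{thr}) give $\Delta\ge(1-o(1))L/\rho$. These estimates
depend on $L$ and $\omega$ only through $\Lambda$, so they also describe a
device of fixed length in an increasing field.

We now turn to an arbitrary billiard with an arbitrary field $|B|\le\omega$,
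and label the contacts so that $\Delta\ge1$. One geometric condition is
needed, because a wall just in front of a contact would in effect shorten it.
We assume that each contact has a straight part of length $w$, on every point
of which an open half-disk of radius $D\ge4\rho$ can be erected inside the
billiard. Put
\begin{equation}
 \Lambda=\frac{A}{w\rho},\qquad
 \Theta=\frac{2w_\R}{\pi w}\,\omega\theta_f ,
\end{equation}
and $\tilde\Theta=2\Theta\sqrt{1+\ln\Theta}$. We claim that
\begin{align}
 \Delta&\le2\Lambda,\label{ceiling}\\
 \Delta&\le s^{-3/2}\big(\max\{2\Lambda,\tilde\Theta\}\big)^{\eta}.
 \label{tradeoff}
\end{align}
The device above comes within a factor of two of (\ref{ceiling}).

First we bound the areas from below. The velocity turns at a rate of at most
$\omega$. A particle emitted from the straight part at angle $\phi$ therefore
needs at least the time $(\pi-2|\phi|)/\omega$ to return to the line of the
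contact. To leave the half-disk through its arc it needs at least $D/v$. Its
flight thus lasts at least $(\pi-2|\phi|)\min\{1/\omega,D/\pi v\}$. Since
$\int\cos\phi\,(\pi-2|\phi|)d\phi=4$, integration over the flux gives
$a_j(E)\ge(2w/\pi)\min\{v/\omega,D/\pi\}$. This bound is nondecreasing in $E$,
so its hot average is at least its cold one. Therefore
\begin{equation}\label{amin}
 a_j^h,\ a_j^c\ge\frac2\pi\,w\rho\,
 \erf\Big(\frac{D}{2\sqrt\pi\rho}\Big)>\frac{w\rho}2 .
\end{equation}
Pairing the terms of (\ref{Delta}) that have the same temperature gives
\begin{equation}\label{pair}
 \Delta\le\max\{a_\L^c/a_\R^c,\ a_\R^h/a_\L^h\},
\end{equation}
and (\ref{ceiling}) follows from $a_j\le A$.

For (\ref{tradeoff}) we pair instead the terms that belong to the same
contact. Then $\Delta$ is at most the larger of $\theta_\L^c/\theta_\L^h$ and
$\theta_\R^h/\theta_\R^c$. Any $f\ge0$ satisfies
$s\langle f\rangle_{T_c}\le\langle f\rangle_{T_h}$. Applying this to $a_\L(E)$
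and to $\Phi(E)$ we find
\begin{equation}\label{two}
 \frac{\theta_\L^c}{\theta_\L^h}\le s^{-3/2}\,\frac{t_\L^h}{t_\L^c},\qquad
 \frac{\theta_\R^h}{\theta_\R^c}\le s^{-1}\,\frac{a_\R^h}{a_\R^c}.
\end{equation}

Both ratios on the right measure how well the device tells hot particles from
cold ones, and they are limited by the Neyman--Pearson lemma \cite{np}. Let
the ratio $\lambda(E)$ of a hot to a cold probability density increase with
$E$. Given $0\le f\le1$, let $\chi$ be the indicator of $E>E_*$, with $E_*$
chosen so that $\chi$ and $f$ have the same cold average. The cold average of
$(\chi-f)[\lambda-\lambda(E_*)]\ge0$ shows that the hot average of $f$ is at
most that of $\chi$.

With the densities $e^{-E/T}/T$ and $f=a_\R(E)/A$, this says
$a_\R^h/A\le(a_\R^c/A)^s$. Hence
\begin{equation}\label{aratio}
 a_\R^h/a_\R^c\le(A/a_\R^c)^\eta\le(2\Lambda)^\eta .
\end{equation}
Next take the energy densities of the emitted particles, proportional to
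$\sqrt E\,e^{-E/T}$, and $f=\pi\Phi/w_jv$. Their tails are $Q(E/T)$, where
\begin{equation}
 Q(y)=g(y)e^{-y},\quad
 g(y)=\frac2{\sqrt\pi}\int_0^\infty\!\sqrt{y+\xi}\,e^{-\xi}d\xi .
\end{equation}
The lemma says that
\begin{equation}\label{NP}
 t_j^c=Q(y)\quad\Longrightarrow\quad t_j^h\le Q(sy).
\end{equation}
The function $g$ increases, so $t_j^h/t_j^c\le e^{\eta y}$.

It remains to bound $y$. Jensen's inequality gives
$g(y)\le2\sqrt{(1+y)/\pi}$, and Markov's inequality for $e^{E/2T}$, whose mean
is $2^{3/2}$, gives $Q(y)\le2^{3/2}e^{-y/2}$. If $Q(y)\ge1/\Theta$, then
$y\le2\ln\Theta+3\ln2$, and so
\begin{equation}\label{ey}
 e^y\le\Theta g(y)\le\tilde\Theta .
\end{equation}
By (\ref{times}) and (\ref{amin}),
$t_\R^c=\tau_\R^c/\theta_\R^c\ge\tau_\R^c/\theta_f\ge1/\Theta$. In particular
$\Theta\ge1$. The ratio $t_j^h/t_j^c$ is the same for both contacts, so
$t_\L^h/t_\L^c\le\tilde\Theta^\eta$. Together with (\ref{two}) and
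(\ref{aratio}) this proves (\ref{tradeoff}).

A long round trip cannot be compensated by a large energy per trip. Jensen's
inequality, applied to the crossings, gives
$e^{\varepsilon_h/2T_h}\le2^{3/2}/t_\R^h$. Also
$t_\R^h\ge s^{3/2}t_\R^c\ge s^{3/2}/\Theta$. Therefore
\begin{equation}\label{Jup}
 J_f\,\theta_f\le NT_h\,[\,2\ln\Theta+3\ln(2/s)\,].
\end{equation}
Let $L$ grow with $A=O(L)$ and $N\propto L$, keeping the temperatures,
$\omega$, $w$ and the contact lengths fixed. If $J_f\ge L^{-\gamma+o(1)}$,
then (\ref{Jup}) forces $\Theta\le L^{1+\gamma+o(1)}$. Inequalities
(\ref{ceiling}) and (\ref{tradeoff}) now bound the exponent of $\Delta$ by $1$
and by $(1+\gamma)\eta$. This completes the proof of (\ref{main}). The
exponent is exact, but we have not determined the logarithmic corrections.

We consider next the limit studied in \cite{cmp}, where the device and $T_h$
are fixed and $T_c\to0$. If $\Phi$ vanishes below $E_0$, then
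$K_c/K_h\le s^{-1}e^{-\eta E_0/T_c}$, and (\ref{Delta}) gives
\begin{equation}\label{cut}
 \Delta\ge\frac{a_\L^c}{a_\R^c+As^{-1}e^{-\eta E_0/T_c}} .
\end{equation}
For the two strips $a_\L^c\to w\ell$ and $a_\R^c\simeq w\rho$, so
$\Delta\simeq\ell/\rho\propto T_c^{-1/2}$. By (\ref{ceiling}), no bounded
field gives a faster divergence.

A field with an integrable singularity does better. Keep the flux $P$ of the
second strip, but let its field be proportional to $(L-x)^{-\beta}$, with
$0<\beta<1$. The cutoff is unchanged, and in this strip
${\cal A}=P[(L-x)/d]^{1-\beta}$. Outside it, the only flights from $\R$ are
crossings, which have $E>E_0$. Since $n(\alpha)\le e^{-\alpha^2/8T}$,
\begin{equation}
 \frac{a_\R}{w}\le\int_0^de^{-(E_0/T)(\xi/d)^{2-2\beta}}d\xi+Le^{-E_0/T}.
\end{equation}
By (\ref{cut}), $\Delta$ grows at least as $T_c^{-1/(2-2\beta)}$. For $q>1$,
the norm $\|B\|_q=(\int|B|^qd^2r)^{1/q}$ is finite when $\beta<1/q$. Every
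exponent below $q/(2q-2)$ is thus reached with finite $\|B\|_q$.

This too is optimal. In any billiard, a particle emitted from the straight
part with $|\phi|\le\pi/4$ must turn by $\pi/4$ or travel the distance $D$
before it is absorbed. The time integral of $|B|+\pi v/4D$ along its flight is
therefore at least $\pi/4$. We integrate over the flux $\sqrt2wv/2\pi$ of
these particles. Liouville's theorem and H\"older's inequality give
\begin{equation}
 \|B\|_q\,a_j(E)^{1-1/q}+\frac{\pi v}{4D}\,a_j(E)\ge\frac{\sqrt2}{8}\,wv .
\end{equation}
Hence $a_j(E)$ is at least a constant times $\min\{v^{q/(q-1)},1\}$, and
(\ref{pair}) yields $\Delta=O(T_c^{-q/(2q-2)})$. For fields of finite energy,
$q=2$, the optimal exponent is $1$, twice the value found in \cite{cmp}.

The strips need a geometry without side walls, since skipping orbits along a
wall would bypass the cutoff. Linear growth, however, can also be obtained in
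the hard-walled chaotic chain of \cite{cmp}. Close its ends by mirrors, and
insert two disks of radius $b+d$ at mirror-symmetric positions, clear of the
walls and obstacles. The left disk is the contact $\L$. The right one consists
of a concentric contact $\R$ of radius $b$, surrounded by a ring of width $d$
with $B=\omega$. There is no field in the remaining area $A_0\propto L$.

The billiard in this remaining region unfolds to a torus with disjoint
circular scatterers, whose flow is ergodic \cite{sinai}. Almost every backward
orbit thus meets one of the two disks, and by symmetry half of them meet $\L$
first. So $a_\L(E)\ge A_0/2$. At zero field, ergodicity also provides
crossings with finitely many non-grazing collisions, and these persist at high
energy. Hence $K>0$. Below $E_0=\omega^2d^2/8$ a flight from $\R$ stays within
$2v/\omega<d$ of its starting point. Therefore $\Phi=0$ there, and
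$a_\R^c\le4\pi b\rho+16\rho^2+Ae^{-E_0/T_c}$. By (\ref{cut}), $\Delta$ is at
least a constant times $L/\rho$ once $\eta E_0/T_c\ge\ln(L/\rho)$. With $b$
and $d$ fixed, this requires only a field of order $\sqrt{\ln L}$.

The method extends to a static potential $U$ that is constant on each contact
and has $|\nabla U|\le F$, with $F$ and $D$ independent of $L$. In two
dimensions an energy shell still has measure at most $A$, and the crossing
fluxes agree at equal total energy. Measure $E$ from the potential of the
emitting contact. Then (\ref{times}) holds with a separate $K_j$ for each
contact, and (\ref{J}) holds with total energies. Particles emitted from the
straight part with $|\phi|\le\pi/4$ and $u_c\le v\le2u_c$ have bounded
acceleration. Their flight times, and hence $a_j$ and $\tau_j$, are bounded
below independently of $L$. If the two contacts are at the same potential, the
proof of (\ref{main}) goes through with different constants.

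If they are not, we can still use (\ref{two}), (\ref{NP}) and the first
inequality of (\ref{aratio}), because each involves only one contact. Redefine
$\Theta=\theta_f/\tau_\L^h$, so that $t_\L^h=Q(y)\ge1/\Theta$. By (\ref{NP}),
$t_\L^c\ge Q(y/s)$. Then (\ref{ey}) gives
$t_\L^h/t_\L^c\le e^{\eta y/s}\le\tilde\Theta^{\eta/s}$, and
\begin{equation}\label{pot}
 \Delta\le s^{-3/2}\max\big\{(A/a_\R^c)^{\eta},\
 \tilde\Theta^{\,\eta/s}\big\}.
\end{equation}
Measured from the potential of $\L$, $\varepsilon_c\ge0$ and
$\varepsilon_h\le2T_h\ln(2^{3/2}\Theta)$, so (\ref{Jup}) remains true. We
conclude that
\begin{equation}\label{mainpot}
 r\le(1+\gamma)\,(T_h/T_c-1).
\end{equation}

Equality is reached in the periodic channel with $B=0$ and $U=F\min\{x,d\}$,
which is the gravity model of \cite{luo} followed by a spacer. Here $t_\R=1$,
$t_\L=e^{-Fd/T}$ and $\varepsilon=Fd+\frac32T$. A crossing lasts on average at
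most $\pi L/2u$. A flight that returns to $\L$ lasts $2v_x/F$, and the emitted
$v_x$ has mean $u$. Returning flights thus contribute at most
$(2u/F)e^{Fd/T}$ to $\theta_\L$, and asymptotically this much as $d\to\infty$.
Choose $e^{Fd/T_h}=MFL/T_h$. Then $\theta_f\le(1+M)\theta_0$ and
$J_f\ge J_0/(1+M)$, while $\theta_r$ is at least of order $(ML)^{1/s}$. Taking
$M\propto L^\gamma$ gives equality in (\ref{mainpot}).

To see the size of the magnetic effect, take free electrons with
$B=1\,{\rm T}$, $T_c=10\,{\rm K}$ and $T_h=40\,{\rm K}$, so that
$\rho\approx90\,{\rm nm}$. For $\Lambda=10^4$ and $M=1$, Eq.~(\ref{choice})
gives $z_c\approx2.75$ and $t_h\approx0.052$. The channel has
$L\approx0.9\,{\rm mm}$, $\ell\approx45\,\mu{\rm m}$ and
$d\approx0.5\,\mu{\rm m}$. Equations (\ref{Jlow}) and (\ref{Dlow}) guarantee
$J_f\ge J_0/7$ and $\Delta>120$ at a temperature ratio of four. The estimate
in \cite{cmp} uses a ratio of $10^4$ for $\Delta\sim10$, in a much smaller
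device. Our channel requires a gas dilute enough for collisions and space
charge to be negligible.

In summary, we have found the optimal scaling of rectification against forward
current for a classical collisionless gas between two reservoirs. A bounded
magnetic field gives diverging rectification at any pair of unequal
temperatures with no loss of forward current, and the Carnot efficiency is the
exponent of the fastest such divergence. Linear growth with length is the
absolute limit for equipotential contacts. It can be exceeded with bounded
forces only by holding the contacts at different potentials.

\end{document}
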